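\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Main Theorem}
\begin{document}

\title[Positive Codegree Density of Suspensions]{A Short Proof for the Positive Codegree Density of Suspensions of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo recently showed that if a graph $G$ has chromatic number $t$ and $t-2$ is a prime power, then its $r$-uniform suspension has positive codegree density $\frac{(t-3)(t-2)^{r-1}}{(t-2)^r-1}$. We give a short proof of this theorem. An ordered form of Luo's double counting reduces the upper bound to an estimate for the average color in an edge-coloring without large monochromatic cliques. We prove this estimate from first principles by sampling a maximum clique of the first color.
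\end{abstract}

\maketitle

\section{Introduction}
A Tur\'an-type problem asks how dense a hypergraph can be if it avoids a fixed subhypergraph; see the survey \cite{Kee}. Density may be measured by the number of edges, by the minimum codegree \cite{MZ}, or, as in this article, by the minimum positive codegree.

Let $H$ be an $r$-uniform hypergraph. For an $(r-1)$-set $F$, let $N(F)$ be the set of vertices that extend $F$ to an edge, and put $d(F)=|N(F)|$. Call $F$ \emph{covered} if $d(F)>0$, and let $\delta^+(H)$ be the least value of $d(F)$ over covered sets (zero if $H$ has no edges). Halfpap, Lemons and Palmer \cite{HLP} defined the \emph{positive codegree density} of an $r$-uniform hypergraph $A$ as
\[
\gamma^+(A)=\lim_{n\to\infty}\frac1n\max\{\delta^+(H): H\text{ is $A$-free and has $n$ vertices}\}.
\]
The limit exists by \cite{HLP,Pik}.

The \emph{suspension} $S^r(G)$ of a graph $G$ is obtained by adding the same $r-2$ new vertices to every edge of $G$. The hypergraphs $\mathcal D_{r,t}=S^r(K_t)$ are the \emph{generalized daisies} studied by Bollob\'as, Leader and Malvenuto \cite{BLM}. Ellis, Ivan and Leader \cite{EIL} built dense daisy-free hypergraphs from the bases of finite vector spaces. Balogh, Halfpap, Lidick\'y and Palmer \cite{BHLP} obtained $\gamma^+(\mathcal D_{3,4})=\frac47$ with the help of flag algebras. Hou, Hou, Liu, Zeng and Zhang \cite{HHLZZ} computed the positive codegree of the construction in \cite{EIL} and showed that it is optimal up to an error $O(t^{-2})$ in the density. Luo \cite{Luo} then removed the error by proving the following theorem.

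\begin{theorem*}[Luo]
Suppose that $r\ge3$, $t\ge4$, and $t-2$ is a prime power. Every graph $G$ with $\chi(G)=t$ satisfies
\[
\gamma^+(S^r(G))=\frac{(t-3)(t-2)^{r-1}}{(t-2)^r-1}.
\]
\end{theorem*}

Luo's proof uses double counting to reduce the upper bound to an inequality for several clique-free graphs on one weighted vertex set. Most of the work lies in that inequality. Its induction step constructs an auxiliary kernel from clique degrees, and estimates it with the inequalities of Cauchy--Schwarz, AM--GM, H\"older and Zykov, the clique density bound of Bollob\'as \cite{Bol}, and Tur\'an's theorem.

The proof given here needs neither the kernel nor any of these results. We record the graphs as a single edge-coloring and bound its average color (Theorem \ref{color}). The induction step is then the computation of one expectation in two ways. The upper bound for daisies uses no outside result. As in \cite{Luo}, we pass from $K_t$ to a general $G$ by the blow-up invariance of $\gamma^+$.

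Several ingredients are borrowed. The overall plan is Luo's, and our Lemma \ref{count} is an ordered form of \cite[Lemma 1]{Luo}. Luo also applies the induction hypothesis inside common neighborhoods of cliques. The passage to an extremal weighting comes from Motzkin and Straus \cite{MS}. Sorting vertices by whether they miss one or several vertices of a clique is familiar from the Moon--Moser inequality \cite{MM} and from stability proofs for Tur\'an's theorem (see \cite[Section 1.1]{LR}). Our contribution is Theorem \ref{color} and its proof.

Section 2 defines the coloring and carries out the double counting. The upper bound is proved in Section 3.1. Section 3.2 recalls the construction and finishes the proof of the Main Theorem. Section 4 contains two remarks and a question.

\section{Basic Tools and an Example}
Throughout this section $H$ is an $r$-uniform hypergraph with $n$ vertices and at least one edge. The \emph{link graph} of an $(r-2)$-set $S$ consists of the pairs that extend $S$ to an edge. Thus $H$ is $S^r(G)$-free exactly when no link graph contains $G$.

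From now on a covered set $F=(v_1,\dots,v_{r-1})$ comes with an ordering, and sums over $F$ run through all orderings of all covered sets. For $x,y\in N(F)$, define the \emph{color} $c_F(x,y)$ to be the least $i\le r-1$ such that
\[
(F\setminus\{v_i\})\cup\{x,y\}\in E(H),
\]
and to be $r$ if there is no such $i$. Then $c_F$ is symmetric and $c_F(x,x)=r$. A copy of $K_{t-1}$ in a color $i<r$ forms, together with $v_i$, a copy of $K_t$ in the link graph of $F\setminus\{v_i\}$. Hence
\begin{equation}\label{free}
\text{if $H$ is $\mathcal D_{r,t}$-free, then $c_F$ has no $K_{t-1}$ in any color $i<r$.}
\end{equation}
Put
\[
C(F)=\sum_{x,y\in N(F)}c_F(x,y).
\]
Here and below, pairs $(x,y)$ are ordered and $x=y$ is allowed.

\begin{lemma}\label{count}
\[
\sum_F C(F)\le n\sum_F d(F).
\]
\end{lemma}
\begin{proof}
The right-hand side counts the pairs $(e,x)$ in which $e=(v_1,\dots,v_r)$ is an ordered edge and $x$ is a vertex. Say that $x$ \emph{fits position $i$} if $(e\setminus\{v_i\})\cup\{x\}$ is an edge. Let $M_i$ be the number of pairs in which $x$ fits position $i$ but none of the positions $1,\dots,i-1$. No pair is counted for two values of $i$, so $M_1+\dots+M_r\le n\sum_F d(F)$.

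Swapping the $i$th and $r$th entries of $e$ shows that $M_i$ also counts the pairs in which $x$ fits position $r$ but none of the positions $1,\dots,i-1$. Writing $e=(F,y)$, these are the triples $(F,x,y)$ with $x,y\in N(F)$ and $c_F(x,y)\ge i$. Therefore $M_1+\dots+M_r=\sum_F C(F)$.
\end{proof}

\begin{corollary}\label{cor}
Let $\alpha>0$. If $C(F)\ge\alpha\, d(F)^2$ for every $F$, then $\delta^+(H)\le n/\alpha$.
\end{corollary}
\begin{proof}
By Lemma \ref{count}, some $F$ has $C(F)\le n\,d(F)$, and so $d(F)\le n/\alpha$.
\end{proof}

It therefore suffices to bound the average color $C(F)/d(F)^2$ from below. For example, if $H$ is $\mathcal D_{r,3}$-free, then by \eqref{free} every pair has color $r$, and we recover the bound $\gamma^+(\mathcal D_{r,3})\le\frac1r$ of \cite{BHLP}.

\section{Exact Value of \texorpdfstring{$\gamma^+(S^r(G))$}{gamma+(Sr(G))}}
Fix $t\ge4$, and write
\[
q=t-2,\qquad a_r=1+\frac1q+\dots+\frac1{q^{r-1}}=\frac{q^r-1}{(q-1)q^{r-1}}.
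\]
The density in the Main Theorem is $1/a_r$. Note that $a_r=1+a_{r-1}/q$ for $r\ge2$, and that $a_r<2$ for all $r$ because $q\ge2$.

\subsection{The Upper Bound}
In this subsection $q$ need not be a prime power. Our goal is the following bound.

\begin{theorem}\label{upper}
Every $\mathcal D_{r,t}$-free $r$-uniform hypergraph $H$ on $n$ vertices has $\delta^+(H)\le n/a_r$.
\end{theorem}

Call a symmetric function $c\colon X\times X\to\{1,\dots,r\}$ an \emph{admissible $r$-coloring} of the finite set $X$ if $c(x,x)=r$ for all $x$, and for each $i<r$ the pairs of color $i$ form a $K_{q+1}$-free graph. We deduce Theorem \ref{upper} from the next inequality.

\begin{theorem}\label{color}
Let $r\ge1$ and let $c$ be an admissible $r$-coloring of $X$. Then every probability distribution $w$ on $X$ satisfies
\[
\sum_{x,y\in X}c(x,y)\,w_xw_y\ge a_r.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{upper}]
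We may assume that $H$ has an edge. By \eqref{free}, each $c_F$ is an admissible $r$-coloring of $N(F)$. Theorem \ref{color} with the uniform distribution gives $C(F)\ge a_r\,d(F)^2$, and Corollary \ref{cor} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{color}]
We use induction on $r$. For $r=1$ both sides equal $1$. Let $r\ge2$, put $b=c-1$, and let $\Gamma$ be the graph of pairs with $c(x,y)=1$. Thus $b(x,y)=0$ if $x$ and $y$ are adjacent in $\Gamma$, and $b(x,y)\ge1$ otherwise. (Every vertex is nonadjacent to itself.)

Choose the distribution $w$ to minimize $\lambda=\sum_{x,y}b(x,y)w_xw_y$, and delete the vertices of weight zero. We must show that $\lambda\ge a_{r-1}/q$. Since a small amount of weight can be moved between any two vertices, minimality forces all partial derivatives of the quadratic form to be equal at $w$. That is, $\sum_x b(u,x)w_x$ does not depend on $u$. Its $w$-average is $\lambda$, so
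\begin{equation}\label{regular}
\sum_{x}b(u,x)\,w_x=\lambda\qquad\text{for every }u\in X.
\end{equation}

Let $k\le q$ be the clique number of $\Gamma$ after the deletion. Sample $u_1,\dots,u_k$ independently from $w$ and condition on their forming a $k$-clique. Then sample $x$ from $w$, independently of this clique, and put
\[
Z=b(u_1,x)+\dots+b(u_k,x).
\]
By \eqref{regular} we have $\mathbb E Z=k\lambda$. As $\Gamma$ has no $(k+1)$-clique, $x$ is nonadjacent to at least one $u_j$. We split the sample space accordingly.

\smallskip
\emph{Case 1: $x$ is nonadjacent to at least two of the $u_j$.} Then $Z\ge2>a_{r-1}$.

\smallskip
\emph{Case 2: $x$ is nonadjacent to exactly one $u_j$.} Condition on the index $j$ and on the vertices $u_i$ with $i\ne j$. Let $I$ be the common neighborhood of these $k-1$ vertices, with $I=X$ if $k=1$. Since there is no $(k+1)$-clique, $I$ spans no edge of $\Gamma$. The conditions imposed on $(u_j,x)$ therefore say exactly that $u_j\in I$ and $x\in I$, their nonadjacency being automatic. So $u_j$ and $x$ are independent samples from $w$ conditioned on $I$. Moreover $c\ge2$ on $I\times I$, so $b$ is an admissible $(r-1)$-coloring of $I$. By induction, $Z=b(u_j,x)$ has conditional expectation at least $a_{r-1}$.

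\smallskip
Averaging over the cases gives $q\lambda\ge k\lambda=\mathbb E Z\ge a_{r-1}$, as required.
\end{proof}

\subsection{Lower Bound Construction}
The construction is due to Ellis, Ivan and Leader \cite{EIL}, and the verification below also appears in \cite{HHLZZ,Luo}. Suppose that $q$ is a prime power and $n\ge q^r-1$. Label $n$ vertices with the nonzero vectors of $\mathbb F_q^r$, using each vector at least $\lfloor n/(q^r-1)\rfloor$ times. Let the edges of $H_n$ be the $r$-sets whose labels form a basis.

The labels of a covered $(r-1)$-set span a hyperplane, and every vertex with a label outside this hyperplane extends the set to an edge. Hence
\begin{equation}\label{lower}
\delta^+(H_n)\ge(q^r-q^{r-1})\left\lfloor\frac n{q^r-1}\right\rfloor=\frac n{a_r}-O(1).
\end{equation}
Now let $S$ be an $(r-2)$-set whose link graph has an edge. Its labels span a subspace of codimension two. Exactly $q+1$ hyperplanes contain this subspace, and together they cover $\mathbb F_q^r$. Two vertices with labels in the same one of these hyperplanes do not extend $S$ to an edge. So every link graph of $H_n$ has chromatic number at most $q+1=t-1$.

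We can now combine the two bounds.

\begin{theorem*}[restated]
If $r\ge3$, $q=t-2$ is a prime power and $\chi(G)=t$, then $\gamma^+(S^r(G))=1/a_r$.
\end{theorem*}
\begin{proof}
No link graph of $H_n$ contains $G$, so $H_n$ is $S^r(G)$-free, and \eqref{lower} gives $\gamma^+(S^r(G))\ge1/a_r$.

For an $r$-uniform hypergraph $A$, let $A[m]$ be the blow-up in which each vertex is replaced by $m$ copies and each edge by the corresponding complete $r$-partite hypergraph. Halfpap, Lemons and Palmer \cite{HLP} proved that $\gamma^+(A[m])=\gamma^+(A)$ for every $A$ and every $m\ge1$; see also \cite[Section 3]{BHLP}. A proper $t$-coloring of $G$ embeds $S^r(G)$ in $\mathcal D_{r,t}[m]$ with $m=|V(G)|$. By Theorem \ref{upper},
\[
\gamma^+(S^r(G))\le\gamma^+(\mathcal D_{r,t}[m])=\gamma^+(\mathcal D_{r,t})\le\frac1{a_r}.\qedhere
\]
\end{proof}

\section{Concluding Remarks and an Open Question}
Theorem \ref{color} also implies Luo's weighted graph inequality \cite[Theorem 3]{Luo}. Take $r-1$ graphs on $X$, each $K_{q+1}$-free, and let $m(x,y)$ be the number of them that contain $xy$. List the graphs in a uniformly random order. Color each pair by the position of the first graph containing it, or by $r$ if there is none. This coloring is admissible, and the expected color of $(x,y)$ is $r/(1+m(x,y))$. Thus every probability distribution $w$ on $X$ satisfies
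\[
\sum_{x,y}\frac{w_xw_y}{1+m(x,y)}\ge\frac{a_r}r,
\]
which is Luo's inequality.

Luo's product example shows that Theorem \ref{color} is sharp for every integer $q\ge2$. Take the uniform distribution on $\{1,\dots,q\}^{r-1}$ and color two distinct words by the first coordinate in which they differ. A random pair has color at least $i$ with probability $q^{1-i}$ for $1\le i\le r$, so the average color is $a_r$. Luo \cite[Question 1]{Luo} asked for $\gamma^+(\mathcal D_{r,t})$ when $t-2$ is not a prime power. Any improvement of Theorem \ref{upper} for such $t$ must therefore use more than the best lower bound on the average color of an admissible coloring. A natural first case is the following.

\begin{question}
If there is no projective plane of order $q$, must $\gamma^+(\mathcal D_{3,q+2})$ be strictly smaller than $q^2/(q^2+q+1)$?
\end{question}

\section*{AI disclosure}
The argument and the text of this article were produced by an AI system (Claude, by Anthropic).

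\end{document}
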